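# Toric partial orders for all root systems, with exact flip distances and sharp diameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Develin, Macauley and Reiner proved that the chambers of a toric graphic arrangement correspond to source-to-sink flip classes of acyclic orientations. We extend this theorem to every subset of every crystallographic root system, on every compatible torus. We also strengthen it to an exact formula for flip distance, and classify the invariant sets of flips for which the correspondence holds. For graphs, we lower the known bound on the number of double flips from $4n^4(1+o(1))$ to $\lfloor n^2/8\rfloor$, which is attained for every odd $n$. For all $n\ge7$ we determine the largest diameter of a component of a friends-and-strangers graph on the $n$-cycle. We also extend the convex closure theorem of Develin, Macauley and Reiner to all reduced root systems.

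## 1. Introduction

### 1.1 Previous results

Let $G$ be a simple graph on $[n]$. The main theorem of Develin, Macauley and Reiner [DMR, Theorem 1.4] concerns the arrangement $\{x_i=x_j\}_{ij\in E(G)}$ in $\mathbb R^n/\mathbb Z^n$. Its chambers correspond bijectively to acyclic orientations of $G$ modulo source-to-sink flips. Their second main result [DMR, Theorem 1.9] says that toric transitive closure is a convex closure.

The best extensions and quantitative results that I know are these.

* Gao [Ga] proved the analogous bijection for signed graphs, on the torus $\mathbb R^n/\mathbb Z^n$.
* A *double flip* flips a source and a nonadjacent sink simultaneously. Defant and Kravitz [DK, §4] proved that double-flip classes of $G$ correspond to the components of the friends-and-strangers graph $\mathsf{FS}(\mathsf{Cycle}_n,\overline G)$. The vertices of this graph are the bijections $[n]\to\mathbb Z/n$. An edge swaps two elements that occupy consecutive positions and are not adjacent in $G$.
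* Ordinary flips on graphs are well understood through the work of Pretzel [Pre] and Propp [Pro]. At most $\binom n2$ flips are needed, and distances can be computed from a distributive lattice structure; see [A+].
* Jeong [Je, Corollary 3.10] proved that $4n^4(1+o(1))$ double flips suffice to join equivalent orientations. He also proved that every component of $\mathsf{FS}(\mathsf{Cycle}_n,\overline G)$ has diameter at most $8n^4(1+o(1))$ [Je, Theorem 3.9], and $O(n^3)$ when this graph is connected.

### 1.2 Setting

Let $\Phi$ be a finite crystallographic root system in a Euclidean space $V$, with Weyl group $W$. Unless stated otherwise, $\Phi$ need not be reduced or irreducible, and need not span $V$. Write $\alpha(x)=\langle\alpha,x\rangle$ and $\alpha^\vee=2\alpha/\|\alpha\|^2$.

Let $L\subset V$ be a full-rank lattice with $\alpha^\vee\in L$ and $\alpha(L)\subseteq\mathbb Z$ for all $\alpha\in\Phi$. Let $\pi:V\to V/L$ be the projection. The maximal torus of every compact connected Lie group has this form.

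Fix any subset $\Psi=-\Psi\subseteq\Phi$. Its *toric chambers* are the components of
$$\{x\in V/L:\ \alpha(x)\notin\mathbb Z\text{ for all }\alpha\in\Psi\}.$$
For $A\subseteq\Phi$ put
$$P_A=\{x\in V:\ 0<\alpha(x)<1\text{ for all }\alpha\in A\}.$$
Call $A$ *acyclic* if it lies in an open linear half-space, or equivalently if $P_A\neq\emptyset$. In that case $\overline{P_A}$ is given by the corresponding weak inequalities, and it contains $0$.

An *orientation* of $\Psi$ is a subset $\omega\subset\Psi$ containing exactly one root from each pair $\pm\alpha$. Let $\mathrm{Acyc}(\Psi)$ be the set of acyclic orientations.

A vector $\mu\in L$ is *allowed* at $\omega$ if $\alpha(\mu)\in\{0,1\}$ for all $\alpha\in\omega$. The *flip by $\mu$* then reverses the roots $\alpha\in\omega$ with $\alpha(\mu)=1$, producing an orientation $\omega^\mu$. Its inverse is the flip by $-\mu$. The vectors whose flip takes $\omega$ to $\omega'$ form the solution set of a system of linear equations:
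$$\Lambda(\omega,\omega')=\{\lambda\in L:\ \alpha(\lambda)=0\text{ for }\alpha\in\omega\cap\omega',\quad \alpha(\lambda)=1\text{ for }\alpha\in\omega\setminus\omega'\}.$$

For $M\subseteq L$, write $\omega\equiv_M\omega'$ if a sequence of flips by vectors of $M\cup-M$ joins $\omega$ to $\omega'$. Let $d_M(\omega,\omega')$ be the least length of such a sequence. Let $|\lambda|_M$ be the least number of vectors of $M\cup -M$ with sum $\lambda$.

As in [Hu, §13.4], call $M$ *saturated* if
$$\mu\in M,\quad \alpha\in\Phi,\quad j\in\mathbb Z\text{ between }0\text{ and }\alpha(\mu)\quad\Longrightarrow\quad \mu-j\alpha^\vee\in M .$$
Saturated sets are $W$-stable. For example, the weights of any representation of the dual compact group form a saturated set, and they generate $L$ when the representation is faithful.

### 1.3 New results

**Theorem A.** Let $\Phi,L,\Psi$ be as above, and let $\omega,\omega'\in\mathrm{Acyc}(\Psi)$.

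1. The map $\omega\mapsto\pi(P_\omega)$ sends $\mathrm{Acyc}(\Psi)$ onto the set of toric chambers. The orientations $\omega,\omega'$ have the same image if and only if $\Lambda(\omega,\omega')\ne\emptyset$.
2. Let $M_1,\dots,M_k\subseteq L$ be saturated. One can pass from $\omega$ to $\omega'$ by successive flips by some $\mu_1\in M_1,\dots,\mu_k\in M_k$ if and only if $\Lambda(\omega,\omega')$ meets $M_1+\dots+M_k$.
3. If $M$ is saturated and generates $L$, then the map in (1) induces a bijection
$$\mathrm{Acyc}(\Psi)/\!\equiv_M\ \longrightarrow\ \{\text{toric chambers of }\Psi\}.$$
Moreover, for equivalent orientations,
$$d_M(\omega,\omega')=\min\{|\lambda|_M:\lambda\in\Lambda(\omega,\omega')\}.$$

The distance formula says that requiring every intermediate flip to be allowed costs nothing.

Encode an arc $i\to j$ by the root $e_j-e_i$. The three earlier kinds of flips are then special cases.

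| $\Phi$ | $L$ | $M$ | Flips |
|---|---|---|---|
| $A_{n-1}$ | $\mathbb Z^n$ | $\{e_i\}$ | source/sink flips [DMR] |
| $BC_n$ | $\mathbb Z^n$ | $\{0,\pm e_i\}$ | signed-graph flips [Ga] |
| $A_{n-1}$ | $\{\lambda\in\mathbb Z^n:\sum\lambda_i=0\}$ | $\{0\}\cup\{e_i-e_j\}$ | double flips [DK] |

In the first row, a point $x\in[0,1)^n$ off the arrangement lies in $P_{\omega(x)}$, where $\omega(x)$ is the orientation assigned to it in [DMR]. So our bijection is the inverse of theirs.

The next theorem shows that the hypothesis on $M$ is essentially necessary. Call $M$ *complete* if the bijection in Theorem A(3) holds for every $\Psi$. Let $Q^\vee$ be the coroot lattice. Call $\mu$ *minuscule* if $\alpha(\mu)\in\{0,\pm1\}$ for all $\alpha\in\Phi$. In simply laced types, all coroots count as short.

**Theorem B.** Let $\Phi$ be reduced and irreducible, of rank at least $2$, and spanning $V$. A $W$-stable set $M\subseteq L$ is complete if and only if $M\cup\{0\}$ contains a saturated set that generates $L$. Explicitly:

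1. If $L\neq Q^\vee$, then $M$ is complete if and only if its minuscule vectors generate $L$.
2. If $L=Q^\vee$, then $M$ is complete if and only if it contains the short coroots.

Let $D(M)$ be the maximum of $d_M(\omega,\omega')$ over all $\Psi$ and all equivalent pairs. Put
$$\rho=\tfrac12\sum_{\alpha>0}\alpha^\vee,\qquad Z=\sum_{\alpha>0}\left[-\tfrac12,\tfrac12\right]\alpha^\vee .$$
The zonotope $Z$ does not depend on the choice of positive roots, so it is $W$-stable.

**Theorem C.** Let $\Phi$ be reduced and span $V$. Then every nonempty set $\Lambda(\omega,\omega')$ meets $Z$. If $M$ is saturated and generates $L$, then:

1. $D(M)\le\max\{|\lambda|_M:\lambda\in L\cap Z\}$.
2. If $L$ is the coweight lattice, then $D(M)$ is the largest value of $|\lambda|_M$ on a sum $\lambda$ of distinct fundamental coweights.
3. If $L=Q^\vee$ and $\rho\in L$, then $D(M)=|\rho|_M$. For flips by short coroots in types $G_2,F_4,E_8$, this equals $3,8,23$ respectively.

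For the applications to graphs, put $\varphi(n)=\max\{ab:\ a,b\ge1,\ a+b=n,\ \gcd(a,b)=1\}$. For $n\ge3$,
$$\varphi(n)=\begin{cases}(n^2-1)/4&n\text{ odd},\\ n^2/4-1&n\equiv0\pmod 4,\\ n^2/4-4&n\equiv2\pmod4.\end{cases}$$

**Theorem D.**

1. For $n\ge3$, let $F_n$ be the largest diameter of a double-flip class of an $n$-vertex graph. Then
$$\lfloor\varphi(n)/2\rfloor\le F_n\le\lfloor n^2/8\rfloor.$$
Thus $F_n=(n^2-1)/8$ for odd $n$, and the two bounds differ by at most $2$ for even $n$.
2. For $n\ge7$, the largest diameter of a component of $\mathsf{FS}(\mathsf{Cycle}_n,Y)$, over all $n$-vertex graphs $Y$, is exactly
$$\binom n3+\varphi(n).$$

These replace the two quartic bounds of [Je].

Finally, for acyclic $A\subseteq\Phi$ define
$$\mathrm{cl}(A)=\{\beta\in\Phi:\ 0<\beta<1\text{ on }P_A\}.$$
Since $P_{\mathrm{cl}(A)}=P_A$, this is a closure operator on acyclic sets.

**Theorem E.** Let $\Phi$ be reduced and let $A\subseteq\Phi$ be acyclic.

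1. There is a unique minimal set $H(A)$ with the same closure as $A$. The set $\pi(P_A)$ is a toric chamber of $\Psi$ if and only if $\pm H(A)\subseteq\Psi\subseteq\pm\mathrm{cl}(A)$.
2. Let $\alpha\ne\beta$ lie outside $\mathrm{cl}(A)$, with $A\cup\{\alpha\}$ and $A\cup\{\beta\}$ acyclic. If $\alpha\in\mathrm{cl}(A\cup\{\beta\})$, then $\beta\notin\mathrm{cl}(A\cup\{\alpha\})$.
3. In type $A$, the operator $\mathrm{cl}$ is the toric transitive closure of [DMR].

**Sources of ideas.** Lifting to a periodic arrangement is used in [DMR] and [ES]. Folding along walls is classical, from Tits's foldings [Ti] and Littelmann's path operators [Li]. The lifting in Section 5 follows Jerrum's treatment of unrestricted swaps on a cycle [Jer] and Shi's length formula for affine permutations [Sh]. Standard facts about root systems are taken from [Bo, Chapter VI].

## 2. Proof of Theorem A

**Lemma 2.1.** Flips preserve acyclicity. For acyclic orientations $\omega,\omega'$,
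$$\Lambda(\omega,\omega')=\{\lambda\in L:\ P_\omega-\lambda=P_{\omega'}\}.$$

*Proof.* Suppose $\lambda$ is allowed at $\omega$, and let $\alpha\in\omega$. If $\alpha(\lambda)=0$, then $0<\alpha(x)<1$ is equivalent to $0<\alpha(x-\lambda)<1$. If $\alpha(\lambda)=1$, it is equivalent to $0<-\alpha(x-\lambda)<1$. Hence $P_{\omega^\lambda}=P_\omega-\lambda$.

Conversely, suppose $P_\omega-\lambda=P_{\omega'}$. Since $0\in\overline{P_{\omega'}}$, we have $\lambda\in\overline{P_\omega}$. Roots take integer values on $L$, so $\lambda$ is allowed at $\omega$. Then $P_{\omega^\lambda}=P_{\omega'}$. An acyclic orientation $\eta$ is the set of roots of $\Psi$ that are positive on $P_\eta$, so $\omega^\lambda=\omega'$. ∎

**Lemma 2.2 (folding).** Let $P\subseteq V$ be a nonempty set defined by finitely many inequalities $\alpha(v)<m$, with $\alpha\in\Phi$ and $m\in\mathbb Z$. Let $M_1,\dots,M_k\subseteq L$ be saturated. Suppose $x,y\in L\cap\overline P$ and $y-x\in M_1+\dots+M_k$. Then there are points $x=x_0,x_1,\dots,x_k=y$ in $L\cap\overline P$ with $x_i-x_{i-1}\in M_i$ for all $i$.

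*Proof.* Fix $z\in P$. Among all sequences in $L$ from $x$ to $y$ with $x_i-x_{i-1}\in M_i$, choose one minimizing $\sum_i\|x_i-z\|^2$. Such sequences exist by hypothesis, and the minimum is attained because $L$ is a lattice.

Suppose some $x_i$ lies outside $\overline P$. Then $\alpha(x_i)>m$ for one of the defining inequalities. Write $t_+=\max(t,0)$ and define
$$f(v)=v-(\alpha(v)-m)_+\,\alpha^\vee .$$
The map $f$ preserves $L$ and fixes $x$ and $y$.

For any step $\mu=x_h-x_{h-1}$ we have $f(x_h)-f(x_{h-1})=\mu-j\alpha^\vee$, where
$$j=(\alpha(x_h)-m)_+-(\alpha(x_{h-1})-m)_+ .$$
The function $t\mapsto t_+$ is nondecreasing and $1$-Lipschitz, so $j$ is an integer between $0$ and $\alpha(\mu)$. By saturation, $\mu-j\alpha^\vee\in M_h$. Thus $(f(x_h))_h$ is another admissible sequence.

If $t=\alpha(v)-m>0$, then
$$\|f(v)-z\|^2-\|v-z\|^2=\frac{4t}{\|\alpha\|^2}\,(\alpha(z)-m)<0 .$$
If $t\le 0$, then $f(v)=v$. So $f$ strictly decreases the sum, a contradiction. ∎

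**Proof of Theorem A.** (1) Call the components of $\{x\in V:\alpha(x)\notin\mathbb Z\text{ for all }\alpha\in\Psi\}$ *affine chambers*. They are the nonempty sets obtained by confining each $\alpha\in\Psi$ to an open interval between consecutive integers. In particular, each $P_\omega$ is one.

The lattice $L$ permutes the affine chambers. Their images under $\pi$ are open, connected, and pairwise equal or disjoint. These images are therefore the toric chambers, and two affine chambers have the same image exactly when they are $L$-translates. With Lemma 2.1, this proves the second assertion.

For surjectivity, let $x$ lie in an affine chamber. Choose $y\in x+L$ of least norm. The inequalities $\|y\|\le\|y\pm\alpha^\vee\|$ give $|\alpha(y)|\le1$ for every root $\alpha$. For $\alpha\in\Psi$ the value $\alpha(y)$ is not an integer. Hence $y\in P_\omega$ for $\omega=\{\alpha\in\Psi:\alpha(y)>0\}$.

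(2) If flips by $\mu_1,\dots,\mu_k$ lead from $\omega$ to $\omega'$, then $\sum\mu_i\in\Lambda(\omega,\omega')$ by Lemma 2.1.

Conversely, let $\lambda\in\Lambda(\omega,\omega')\cap(M_1+\dots+M_k)$. Apply Lemma 2.2 to $P_\omega$, with endpoints $0$ and $\lambda$. Each resulting point $x_i$ is allowed at $\omega$. Put $\omega_i=\omega^{x_i}$ and $\mu_i=x_i-x_{i-1}\in M_i$. Then $\omega_0=\omega$, $\omega_k=\omega'$, and
$$P_{\omega_i}=P_\omega-x_i=P_{\omega_{i-1}}-\mu_i.$$
By Lemma 2.1, the flip by $\mu_i$ takes $\omega_{i-1}$ to $\omega_i$.

(3) The set $M\cup-M$ is saturated, and every element of $L$ is a sum of its elements. Apply (2) with every $M_i=M\cup-M$, and combine with (1). ∎

## 3. Proof of Theorem B

Let $\theta$ be the highest root. We use the following standard facts.

* The orbit $W\theta^\vee$ is the set of short coroots, and it generates $Q^\vee$.
* For every positive root $\alpha\ne\theta$, we have $\alpha(\theta^\vee)\in\{0,1\}$.
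* In rank at least $2$, the root $\theta$ is a sum of two positive roots.

The second fact shows that $W\theta^\vee\cup\{0\}$ is saturated. Every $W$-stable set of minuscule vectors is also saturated. So the explicit condition in (1) or (2) gives a saturated generating subset of $M\cup\{0\}$. By Theorem A, the existence of such a subset makes $M$ complete. It remains to show that completeness implies the explicit conditions.

We need two observations.

*Every coset of $Q^\vee$ in $L$ contains a minuscule vector.* A shortest vector $\mu$ in the coset satisfies $\|\mu\|\le\|\mu\pm\alpha^\vee\|$, so $|\alpha(\mu)|\le1$ for all $\alpha$.

*The only minuscule vector in $Q^\vee$ is $0$.* Write a nonzero $\mu\in Q^\vee$ as a shortest sum $\beta_1^\vee+\dots+\beta_k^\vee$ of coroots. Two coroots with negative inner product sum to a coroot or to $0$. So the summands have pairwise nonnegative inner products, and $\beta_1(\mu)\ge2$.

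Now let $M$ be complete.

**Case $L\ne Q^\vee$.** Take $\Psi=\Phi$. Only minuscule vectors are ever allowed. Each minuscule $\mu\in L$ is allowed at a positive system $\omega$ for which it is dominant, and $\Lambda(\omega,\omega^\mu)=\{\mu\}$ because $\Psi$ spans $V$. By completeness, $\mu$ is a sum of minuscule vectors of $M\cup-M$.

It therefore suffices to show that the minuscule vectors of $L$ generate $L$. They meet every coset of $Q^\vee$. In particular there is a nonzero dominant one, say $\mu$. It has $\theta(\mu)=1$, so $\theta^\vee=\mu-s_\theta\mu$. The subgroup they generate is $W$-stable, so it contains $Q^\vee$ and equals $L$.

**Case $L=Q^\vee$.** Take $\Psi=\Phi\setminus\{\pm\theta\}$ and $\omega=\Phi^+\setminus\{\theta\}$. The vector $\theta^\vee$ is allowed at $\omega$, and its flip changes $\omega$ because $\Psi$ spans $V$. By completeness, some nonzero $\mu\in M\cup-M$ is allowed at $\omega$.

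Since $\theta$ is a sum of two roots of $\omega$, we have $\theta(\mu)\in\{0,1,2\}$. If $\theta(\mu)\le1$, then $\mu$ is minuscule and hence zero, which is excluded. So $\theta(\mu)=2$. Then $\mu-\theta^\vee$ is minuscule, so $\mu=\theta^\vee$. By $W$-stability, $M$ contains all short coroots. ∎

## 4. Flip diameters

### 4.1 Every nonempty $\Lambda(\omega,\omega')$ meets $Z$

Let $\lambda\in\Lambda(\omega,\omega')$ and let $U$ be the span of $\Psi$. Then
$$\Lambda(\omega,\omega')=\lambda+(L\cap U^\perp).$$
Write $\lambda=\lambda'+\lambda''$ with $\lambda'\in U$ and $\lambda''\in U^\perp$.

Let $\Phi'=\Phi\cap U$, with Weyl group $W'$. Choose a base $\Delta'$ of $\Phi'$ for which $\lambda'$ is dominant. A base of the intersection of $\Phi$ with a subspace extends to a base of $\Phi$ [Bo, VI, §1.7, Proposition 24]. Let $\Delta\supseteq\Delta'$ be such a base, and take positive roots with respect to $\Delta$.

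*The part in $U$.* Since $\Psi$ spans $U$, each $\delta\in\Delta'$ occurs with positive coefficient in some positive root $\beta\in\Psi$. By dominance,
$$0\le\delta(\lambda)\le\beta(\lambda)\le1. \tag{4.1}$$

Define $\rho'$ and $Z'$ from $\Phi'$ as $\rho$ and $Z$ were defined from $\Phi$. Since $\delta(\rho')=1$ for $\delta\in\Delta'$, both $\lambda'$ and $\rho'-\lambda'$ are dominant. For $u\in U$, let $u^+$ be its dominant $W'$-conjugate. Then
$$\langle\lambda',u\rangle\le\langle\lambda',u^+\rangle\le\langle\rho',u^+\rangle=\tfrac12\sum_{\alpha\in\Phi',\,\alpha>0}|\langle\alpha^\vee,u\rangle| .$$
The first inequality holds because $u^+-u$ is a nonnegative combination of $\Delta'$. The second holds because dominant vectors in $U$ have nonnegative inner product. The equality holds because its right side is $W'$-invariant in $u$. That right side is the support function of $Z'$, so $\lambda'\in Z'$.

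*The part in $U^\perp$.* For $\delta\in\Delta\setminus\Delta'$, every root in $W'\delta$ is congruent to $\delta$ modulo $U$. These orbits are therefore pairwise disjoint and consist of positive roots outside $\Phi'$. Put
$$v_\delta=\sum_{\beta\in W'\delta}\beta^\vee .$$
This vector is fixed by $W'$, so it lies in $L\cap U^\perp$. Modulo $U$ it is a positive multiple of $\delta$. Hence the vectors $v_\delta$ form a real basis of $U^\perp$.

Subtracting an integer combination of them from $\lambda$, we may assume $\lambda''=\sum t_\delta v_\delta$ with all $|t_\delta|\le\frac12$. This leaves $\lambda'$ unchanged. Now $\lambda'$ and $\lambda''$ are combinations of disjoint sets of positive coroots, with coefficients in $[-\frac12,\frac12]$. So $\lambda\in Z$. ∎

### 4.2 The rest of Theorem C

(1) This follows from §4.1 and Theorem A(3).

(2) Let $\varpi_\delta$, for $\delta\in\Delta$, be the fundamental coweights. With the notation of §4.1, the vector $\sum_{\delta\in\Delta'}\delta(\lambda)\varpi_\delta$ lies in $\Lambda(\omega,\omega')$. By (4.1) it is a sum of distinct fundamental coweights. Since $|\cdot|_M$ is $W$-invariant, the choice of base does not matter. This gives the upper bound.

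Conversely, take $\Psi=\pm\Delta$ and $\omega=\Delta$. Any sum $\nu\in L$ of distinct fundamental coweights is allowed at $\omega$, and $\Lambda(\omega,\omega^\nu)=\{\nu\}$. So $d_M(\omega,\omega^\nu)=|\nu|_M$.

(3) The last argument with $\nu=\rho$ gives $D(M)\ge k$, where $k=|\rho|_M$.

For the upper bound, note that a Minkowski sum of saturated sets is saturated. Indeed, an integer $0\le j\le\alpha(\mu)+\alpha(\nu)$ splits as $j_1+j_2$ with $0\le j_1\le\alpha(\mu)_+$ and $0\le j_2\le\alpha(\nu)_+$. Negative $j$ is handled by replacing $\alpha$ with $-\alpha$. Hence the set $N=\{\nu:|\nu|_M\le k\}$, which is the $k$-fold sum of $M\cup-M\cup\{0\}$, is saturated. It contains $\rho$.

We show that every $\lambda\in L\cap Z$ lies in $N$, by the standard argument of [Hu, §13.4]. We may assume $\lambda$ is dominant. The vector $\rho-\lambda$ lies in $Q^\vee$ and in the cone of positive coroots, so it is a nonnegative integer combination of simple coroots.

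Suppose $\nu=\lambda+\sum k_\delta\delta^\vee$ lies in $N$, with integers $k_\delta\ge0$ not all zero. Since $\|\nu-\lambda\|^2>0$, some $\delta$ with $k_\delta>0$ has $\delta(\nu-\lambda)>0$. Then $\delta(\nu)\ge1$, so $\nu-\delta^\vee\in N$. Descending in this way from $\rho$ gives $\lambda\in N$. By (1), $D(M)\le k$.

It remains to compute the three values. We use the standard coordinates of [Bo] for the coroot system.

* **$G_2$.** The short vectors are $e_i-e_j$, and $\rho=(-1,-2,3)=(e_3-e_1)+2(e_3-e_2)$. The last coordinate shows that $3$ vectors are needed.
* **$F_4$.** The short vectors are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. We have
$$\rho=\tfrac12(11,5,3,1)=3e_1+3\cdot\tfrac12(1,1,1,1)+\tfrac12(1,1,1,-1)+\tfrac12(1,1,-1,-1).$$
The functional $x_1+x_2$ is at most $1$ on short vectors, so $8$ are needed.
* **$E_8$.** We have
$$\rho=(0,1,2,3,4,5,6,23)=\sum_{i=1}^7(i-1)(e_8+e_i)+(e_8+e_1)+(e_8-e_1).$$
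Every root has last coordinate at most $1$, so $23$ are needed. ∎

### 4.3 Proof of Theorem D(1)

Use the third row of the table in §1.3. The vector $e_u-e_v$ is allowed exactly when $u$ is a sink, $v$ is a source, and $u,v$ are nonadjacent. So $d_M$ is double-flip distance.

For the upper bound, let $\lambda\in L\cap Z$ and $S=\{i:\lambda_i>0\}$. The vector $\lambda$ is a sum of $\sum_{i\in S}\lambda_i$ roots. Since $\lambda\in Z$,
$$\sum_{i\in S}\lambda_i\le\tfrac12|S|(n-|S|)\le n^2/8 .$$
Theorem C(1) gives $F_n\le\lfloor n^2/8\rfloor$.

For the lower bound, let $G$ have two components $V_1,V_2$ of coprime sizes $n_1,n_2$, with $n_1n_2=\varphi(n)$. Start from any acyclic $\omega$. Perform $s=\lfloor n_1n_2/2\rfloor$ double flips, each at a sink in $V_1$ and a source in $V_2$, and call the result $\omega'$.

The sum $\lambda$ of the flip vectors has coordinate sum $s$ on $V_1$, and
$$\Lambda(\omega,\omega')=\lambda+\mathbb Z\,(n_2\mathbf 1_{V_1}-n_1\mathbf 1_{V_2}).$$
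So every element of this set has coordinate sum on $V_1$ in $s+n_1n_2\mathbb Z$, hence of absolute value at least $s$. Each root changes that sum by at most $1$. Therefore $d_M(\omega,\omega')\ge s$. ∎

## 5. Proof of Theorem D(2)

Let $G=\overline Y$. On the torus in the third row of the table, the arrangement of $K_n$ has $n!$ chambers. The components of $\mathsf{FS}(\mathsf{Cycle}_n,Y)$ are the adjacency graphs of these chambers inside the toric chambers of $G$. So Theorem D(2) measures toric chambers by wall crossings. The proof below is direct and does not rely on this interpretation.

### 5.1 A distance formula

A *lift* of a bijection $\bar p:[n]\to\mathbb Z/n$ is a vector $p\in\mathbb Z^n$ reducing to $\bar p$. Put
$$h_{ab}(p)=\lfloor(p_a-p_b)/n\rfloor.$$
If $p_b\equiv p_a+1\pmod n$, the swap of $a$ and $b$ lifts to $p\mapsto p+e_a-e_b$. This raises $h_{ab}$ by one, lowers $h_{ba}$ by one, and leaves every other $h$ unchanged.

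For lifts $p,q$ of two bijections with $\sum p_a=\sum q_a$, put
$$\kappa_{ab}=h_{ab}(q)-h_{ab}(p),\qquad \ell(p,q)=\sum_{a<b}|\kappa_{ab}| .$$
For distinct $a,b,c$ we have $h_{ab}+h_{ba}=-1$ and $h_{ab}+h_{bc}+h_{ca}\in\{-1,-2\}$. Also, $p_a-p_b$ runs over all residues as $b$ varies, so $\sum_b h_{ab}(p)=p_a-\frac1n\sum_b p_b-\frac{n-1}2$. Hence, for all $a,b,c$,
$$\kappa_{ab}=-\kappa_{ba},\qquad|\kappa_{ab}+\kappa_{bc}+\kappa_{ca}|\le1,\qquad\sum_b\kappa_{ab}=q_a-p_a. \tag{5.1}$$

Call $q$ *compatible* with $p$ if $\sum q_a=\sum p_a$ and $\kappa_{ab}=0$ for every edge $ab$ of $G$. If $q$ is a compatible lift of $\bar q$, then the compatible lifts of $\bar q$ are exactly the vectors $q+nw$, where $w\in\mathbb Z^n$ has sum zero and is constant on the components of $G$.

**Lemma 5.1.** Fix a lift $p$ of $\bar p$. The distance from $\bar p$ to $\bar q$ is the minimum of $\ell(p,q)$ over the compatible lifts $q$ of $\bar q$. It is infinite if there are none.

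*Proof.* A path of length $k$ lifts to a path from $p$ to a compatible $q$ with $\ell(p,q)\le k$.

Conversely, let $q\ne p$ be compatible. The vector $u=q-p$ is nonzero and has sum zero, so it is not constant. Going around the cycle, we find $a,b$ with $p_b\equiv p_a+1$ and $u_a>u_b$. Then
$$\kappa_{ab}=\lfloor(u_a-u_b-1)/n\rfloor+1>0 .$$
So $ab$ is not an edge of $G$, and the swap of $a$ and $b$ is legal. It preserves compatibility and lowers $\ell$ by one. Repeating, we reach $q$ in $\ell(p,q)$ steps. ∎

### 5.2 Lower bound

Choose coprime $n_1,n_2$ with $n_1+n_2=n$ and $n_1n_2=\varphi(n)$. Let $G$ consist of two paths, on $V_1=\{1,\dots,n_1\}$ and $V_2=\{n_1+1,\dots,n\}$, each in its natural order. Put
$$p_a=a,\qquad q_a=(n-1)a-\tfrac12(n-2)(n+1).$$
These are lifts of bijections, with equal sums. For $a>b$ we have $\kappa_{ab}=a-b-1$, so $q$ is compatible with $p$. The pairs inside $V_j$ contribute $\binom{n_j}3$ to $\ell$. The signed sum between the components is
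$$s=\sum_{a\in V_2,\ b\in V_1}\kappa_{ab}=n_1n_2(n/2-1).$$

In any configuration, some element of $V_2$ is immediately followed on the cycle by an element of $V_1$. Applying the corresponding lifted swap to $q$ raises $s$ by one and changes no $\kappa_{ab}$ inside a component. After $n_1n_2$ such swaps we obtain a compatible $q$ with $s=nn_1n_2/2$.

Every compatible lift of this $\bar q$ has the form $q+nt(n_1\mathbf 1_{V_2}-n_2\mathbf 1_{V_1})$ with $t\in\mathbb Z$. It has the same $\kappa_{ab}$ inside components, and its signed sum is $(t+\frac12)nn_1n_2$. By Lemma 5.1, the distance from $\bar p$ to $\bar q$ is finite and at least
$$\binom{n_1}3+\binom{n_2}3+\frac{nn_1n_2}2=\binom n3+n_1n_2 .$$

### 5.3 Upper bound

Let $G$ be arbitrary, with components $V_1,\dots,V_r$ of sizes $n_1,\dots,n_r$. Let $\bar p,\bar q$ lie in one component of $\mathsf{FS}(\mathsf{Cycle}_n,\overline G)$. Fix a lift $p$, and choose a compatible lift $q$ minimizing $\|q-p\|$. Put $d=(q-p)/n$, and let $m_j$ be the mean of $d$ on $V_j$.

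**Step 1: the means.** For $j\ne k$, let $g_{jk}=\gcd(n_j,n_k)$ and $w=(n_k\mathbf 1_{V_j}-n_j\mathbf 1_{V_k})/g_{jk}$. Minimality gives $\|d\pm w\|\ge\|d\|$, that is, $|\langle d,w\rangle|\le\|w\|^2/2$. Thus
$$|m_j-m_k|\le\frac{n_j+n_k}{2g_{jk}}. \tag{5.2}$$

**Step 2: pairs inside a component.** By (5.1), $\kappa_{ab}$ changes by at most one when $a$ or $b$ moves along an edge of $G$. It vanishes on edges, so $|\kappa_{ab}|\le\mathrm{dist}_G(a,b)-1$ for distinct $a,b\in V_j$.

The right side counts the interior vertices of a chosen shortest path from $a$ to $b$. In any triple of vertices, at most one lies in the interior of a shortest path between the other two. Hence the pairs inside $V_j$ contribute at most $\binom{n_j}3$ to $\ell(p,q)$.

**Step 3: pairs between components.** For $j\ne k$ put
$$S_{jk}=\sum_{a\in V_j,\,b\in V_k}|\kappa_{ab}|,\qquad B_{jk}=n_k\binom{n_j}2+n_j\binom{n_k}2=n_jn_k\Big(\frac{n_j+n_k}2-1\Big).$$

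Suppose first that $\kappa_{a_0b_0}=0$ for some $(a_0,b_0)\in V_j\times V_k$. Then $|\kappa_{ab}|\le\mathrm{dist}_G(a,a_0)+\mathrm{dist}_G(b,b_0)$. In a connected graph on $t$ vertices, the distances from one vertex sum to at most $\binom t2$. So $S_{jk}\le B_{jk}$.

Otherwise $\kappa$ has constant sign on $V_j\times V_k$, because it is integer valued and changes by at most one along edges. Then $S_{jk}=|\sum_{a\in V_j,\,b\in V_k}\kappa_{ab}|$. By (5.1),
$$\kappa_{ab}=d_a-d_b+\frac1n\sum_{c=1}^n(\kappa_{ab}+\kappa_{bc}+\kappa_{ca}).$$
Sum this over $a\in V_j$ and $b\in V_k$. The expression in parentheses is alternating in $a,b,c$. So the terms with $c\in V_j$ cancel, as do the terms with $c\in V_k$. Each remaining term has absolute value at most one.

Using (5.2), we conclude that in both cases
$$S_{jk}\le\max\Big\{B_{jk},\ \ n_jn_k\Big(\frac{n_j+n_k}{2g_{jk}}+\frac{n-n_j-n_k}n\Big)\Big\}. \tag{5.3}$$

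**Step 4: summation.** Let $E_2,E_3$ be the second and third elementary symmetric functions of $n_1,\dots,n_r$. Counting triples of vertices gives
$$\binom n3=\sum_j\binom{n_j}3+\sum_{j<k}B_{jk}+E_3 .$$
Put $X=\ell(p,q)-\binom n3$. By Step 2,
$$X\le\sum_{j<k}(S_{jk}-B_{jk})-E_3.$$
We must show that $X\le\varphi(n)$.

If $r=1$, then $X\le0$. If $r=2$ and $g_{12}\ge2$, then (5.3) gives $X\le0$, because $n/4\le n/2-1$. If $r=2$ and $g_{12}=1$, it gives $X\le n_1n_2\le\varphi(n)$.

Now let $r\ge3$. Since $\sum_{j<k}n_jn_k(n-n_j-n_k)=3E_3$, inequality (5.3) gives
$$X\le E_2-(1-3/n)E_3 .$$

We claim that $E_3\ge E_2-(n-1)$. The numbers $E_2$ and $E_3$ count the edges and triangles of the complete multipartite graph with parts $V_j$. Build this graph from one triangle by adding vertices one at a time. The earlier neighbours of a new vertex meet at least two parts, so they induce a connected graph. A vertex that adds $t$ edges therefore adds at least $t-1$ triangles. This gives $E_2-E_3\le2+(n-3)$, as claimed.

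Together with $E_2\le\binom n2$, the claim yields
$$X\le\frac{3E_2}n+\Big(1-\frac3n\Big)(n-1)\le(n-1)\Big(\frac52-\frac3n\Big).$$
Recall that $X$ is an integer. For $n=7,8,9,10$, the integer part of the right side is $12,14,17,19$, while $\varphi(n)=12,15,20,21$. For $n\ge11$ we have $\frac52(n-1)\le n^2/4-4\le\varphi(n)$.

So $X\le\varphi(n)$ in every case, and Lemma 5.1 completes the proof. ∎

## 6. Proof of Theorem E

(1) The polyhedron $\overline{P_A}$ is full-dimensional. Every finite system of inequalities defining it includes one for each facet, and the facet inequalities suffice to define it.

Let $H(A)$ be the set of $\alpha\in\mathrm{cl}(A)$ for which $\{\alpha=0\}$ or $\{\alpha=1\}$ contains a facet. Since $\Phi$ is reduced and $\mathrm{cl}(A)$ is acyclic, no two roots of $\mathrm{cl}(A)$ are parallel. Each facet thus determines a unique root of $H(A)$. It follows that, for acyclic $B$,
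$$\mathrm{cl}(B)=\mathrm{cl}(A)\iff P_B=P_A\iff H(A)\subseteq B\subseteq\mathrm{cl}(A). \tag{6.1}$$
This proves the first assertion.

The set $P_A$ is an affine chamber of $\pm A$, so it is a component of $\pi^{-1}(\pi(P_A))$. Hence $\pi(P_A)$ is a toric chamber of $\Psi$ exactly when $P_A$ is an affine chamber of $\Psi$. Because $0\in\overline{P_A}$, this happens exactly when $P_A=P_\omega$ for an orientation $\omega$ of $\Psi$. By (6.1), such an $\omega$ exists if and only if $\pm H(A)\subseteq\Psi\subseteq\pm\mathrm{cl}(A)$. For the "if" direction, take $\omega=\Psi\cap\mathrm{cl}(A)$.

(2) Suppose both memberships hold. Then $A\cup\{\alpha\}$ and $A\cup\{\beta\}$ have the same closure. By (6.1), both contain $H(A\cup\{\alpha\})$, and so does their intersection $A$. By (6.1) again, $\mathrm{cl}(A)=\mathrm{cl}(A\cup\{\alpha\})$. This set contains $\alpha$, a contradiction.

(3) View $A$ as an acyclic digraph, with reachability order $\preceq$. By the definition in [DMR], the arc $i\to j$ lies in the toric transitive closure exactly when some arc $a\to b$ of $A$ satisfies $a\preceq i\prec j\preceq b$. In that case every $x\in P_A$ has
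$$x_a\le x_i<x_j\le x_b<x_a+1,$$
so $e_j-e_i\in\mathrm{cl}(A)$.

Conversely, let $e_j-e_i\in\mathrm{cl}(A)$. Every linear extension of $\preceq$ is realized by a point of $P_A\cap(0,1)^n$, so $i\prec j$. Consider
$$x=\mathbf 1_{\{v:\ v\succeq j\}}-\mathbf 1_{\{v:\ v\preceq i\}}.$$
If no arc $a\to b$ as above exists, then $x_b-x_a\in\{0,1\}$ for every arc of $A$, so $x\in\overline{P_A}$. But $x_j-x_i=2$, which contradicts $e_j-e_i\in\mathrm{cl}(A)$. ∎
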